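# Generic representations of wild quivers: indecomposable submodules and imaginary roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved that a generic module over a wild quiver is the union of its regular submodules. We show that these submodules can be taken indecomposable and outside any finite set of Auslander–Reiten components, and that the closure of such a set contains no generic module. We also show that the endo-length vector of a generic module is an imaginary root. Over an algebraically closed field of characteristic zero we determine all these vectors, confirming a conjecture of Ringel.

Throughout, $k$ is a field, $\Delta$ is a finite connected quiver with $n$ vertices and without oriented cycles, and $\Lambda=k\Delta$. A module $M$ is *endo-finite* if it has finite length over $\operatorname{End}M$. It is *generic* if, in addition, it is indecomposable and of infinite length over $\Lambda$. The *endo-length vector* $\mathbf{Dim}\,M\in\mathbb Z^n$ records the lengths of the $\operatorname{End}M$-modules $M_i$. Regular modules are understood to have finite length.

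**Theorem 1.** *Let $\Delta$ be wild, $M$ a generic module, and $\mathcal C$ a union of finitely many Auslander–Reiten components.*

*(a) Every finite subset of $M$ lies in an indecomposable regular submodule which does not belong to $\mathcal C$.*

*(b) The module $M$ lies neither in the direct limit closure nor in the Ziegler closure of $\mathcal C$.*

A *zero root* is a root on which the Euler quadratic form vanishes. Call a positive imaginary root *admissible* if it is not a proper multiple of a zero root.

**Theorem 2.** *(a) The endo-length vector of a generic module is a positive imaginary root.*

*(b) If $k$ is algebraically closed, every admissible root is the endo-length vector of a generic module.*

*(c) If $k$ is algebraically closed of characteristic zero, the endo-length vector of a generic module is admissible, and an admissible zero root belongs to just one generic module, up to isomorphism.*

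**Corollary.** *Over an algebraically closed field of characteristic zero, the endo-length vectors of the generic modules are exactly the admissible roots.*

Theorem 1 strengthens the Theorem and the Corollary of [R2], which give regular submodules and exclude the direct limit closure of the preprojective component. The key step in [R2] is that $\mathbf{Dim}\,M$ stays non-negative under all powers of the Coxeter transformation. Theorem 2(a) extends this to the whole Weyl group, and the Corollary is the conjecture in section 4 of [R2], for the fields indicated. Recent work on generic modules includes the tame case [AHK] and generic bricks [Sl]; we know of none that treats this conjecture.

Theorem 1 is proved in section 2. Section 3 lifts generic modules to deformed preprojective algebras, adapting to division rings a method of Crawley-Boevey for finite length modules [C3], [CV]. Sections 4 to 6 construct generic modules by gluing one-parameter families. The necessary extensions come from the Lie algebra of Peng and Xiao [PX].

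## 1. Preliminaries on roots and endo-finite modules

Let $\langle-,-\rangle$ be the Euler form and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. The Weyl group $W$ is generated by the reflections $\sigma_ix=x-(x,e_i)e_i$. The real roots are the vectors $we_i$. The positive imaginary roots are the vectors $wx$, where $x\neq0$ is non-negative, has connected support, and satisfies $(x,e_i)\le0$ for all $i$. Every root has connected support and is positive or negative. The *height* of a vector is the sum of its coordinates.

We use Kac's theorem [Ka]. Over an algebraically closed field, the dimension vectors of the indecomposable representations are the positive roots. A real root carries one isomorphism class and an imaginary root infinitely many.

**Lemma 1.** *Let $x,y$ be non-empty sums of positive imaginary roots such that $x+y$ is a root. Then $(x,y)<0$, unless $x$ and $y$ are multiples of one zero root.*

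Proof. All vectors $wx,wy$ are non-negative. Apply an element of $W$ which minimizes the height of $x$ and, subject to this, the height of $y$. Then $(x,e_i)\le0$ for all $i$, so $(x,y)\le0$.

Suppose $(x,y)=0$. For $i$ in the support of $y$ we get $(x,e_i)=0$, so $\sigma_i$ fixes $x$, and minimality gives $(y,e_i)\le0$. This inequality is automatic for the other vertices. Hence $(y,e_i)=0$ on the support of $x$. A vertex outside the support of $x$ but adjacent to it has $(x,e_i)<0$, so it is not in the support of $y$. The same holds with $x,y$ interchanged. Since $x+y$ has connected support, the two supports coincide. On this connected subquiver $x$ and $y$ are sincere radical vectors. So the subquiver is Euclidean, and both vectors are multiples of its minimal imaginary root. ∎

We need the following standard facts; for the first three see [C2] and [AHK, section 3]. Write $M^*=\operatorname{Hom}_k(M,k)$, and let $|\cdot|$ denote length over the endomorphism ring in question.

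- **(E1)** An endo-finite module is, in an essentially unique way, a direct sum of copies of finitely many indecomposables. These have local endomorphism rings with nilpotent radical.
- **(E2)** The functions $\chi_M(X)=|\operatorname{Hom}(X,M)|$ on finite length modules, for $M$ indecomposable and endo-finite, are linearly independent.
- **(E3)** If $M$ is endo-finite, the direct summands of direct sums of copies of $M$ form a class $\operatorname{Add}M$ closed under products and direct limits. If $M$ is generic, $M^*$ is endo-finite and has no non-zero summand of finite length.
- **(E4)** Take a directed inverse system of finite length modules over any ring. An inverse subsystem of non-empty cosets of submodules has non-empty limit.

Let $D$ be a division $k$-algebra. A *$D$-representation* is a $\Lambda$-$D$-bimodule $N$ of finite dimension over $D$, with $k$ acting centrally. Its dimension vector over $D$ is $\mathbf{dim}\,N$. Unadorned $\operatorname{Hom}$ and $\operatorname{End}$ refer to $\Lambda$.

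Such an $N$ is endo-finite, so $N=\bigoplus_jM_j^{(I_j)}$ as a $\Lambda$-module, with pairwise non-isomorphic indecomposables $M_j$. Put $D_j=\operatorname{End}M_j/\operatorname{rad}$ and $V_j=D_j^{(I_j)}$. Then
$$\operatorname{End}N/\operatorname{rad}=\prod_j\operatorname{End}_{D_j}(V_j).$$
Let $G$ be a functor $\operatorname{Hom}(X,-)$ or $X\otimes_\Lambda-$ with $X$ of finite length. The $\operatorname{End}N$-module $G(N)$ has the composition factor $V_j$ with multiplicity $|G(M_j)|$. Thus $d_j=\dim_DV_j$ is finite and
$$\dim_DG(N)=\sum_jd_j\,|G(M_j)|.\tag{1}$$
The *list* of $N$ consists of the modules $M_j$, with $M_j$ repeated $d_j$ times. By (1), the endo-length vectors of its members add up to $\mathbf{dim}\,N$. We call $N$ *moving* if all $M_j$ are generic.

## 2. Proof of Theorem 1

In this section $\Delta$ is wild. By [R2], a generic module has no non-zero preinjective submodule, and each of its finite subsets lies in a regular submodule.

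**Lemma 2.** *Let $M$ be indecomposable and endo-finite. Every non-zero finite length submodule $X$ lies in an indecomposable finite length submodule.*

Proof. Choose a finite length submodule $X'\supseteq X$ for which the image of $\operatorname{Hom}(X',M)\to\operatorname{Hom}(X,M)$ has minimal length over $\operatorname{End}M$. A map in this image extends to every finite length submodule containing $X'$. By (E4) it extends to $M$.

Write $X'=\bigoplus X_j$ with $X_j$ indecomposable. There are $f_j\in\operatorname{End}M$ which agree on $X$ with the projections onto $X_j$. As $1-\sum f_j$ kills $X$, it is not invertible. Since $\operatorname{End}M$ is local, some $f_j$ is invertible, and $X\subseteq f_j^{-1}(X_j)\cong X_j$. ∎

**Lemma 3.** *No module obtained from modules in $\mathcal C$ by repeatedly forming products and direct limits has a generic direct summand.*

Proof. Let $M$ be generic. A finite subset generates $M$ over $\operatorname{End}M$, so $M$ is generated by a regular module $R$. The same argument applies to the summands of $M^*$. Dualizing, we find a regular module $R'$ such that $M\subseteq M^{**}$ embeds into a product of copies of $R'$.

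For a module $Y$ let $tY$ be the sum of the images of the maps $R\to Y$, and $rY$ the intersection of the kernels of the maps $Y\to R'$. Put $\Psi Y=(tY+rY)/rY$, so that $\Psi M=M$. Here $tY$ is the image of $R\otimes_k\operatorname{Hom}(R,Y)\to Y$, and $rY$ is the kernel of $Y\to R'\otimes_k(R'^*\otimes_\Lambda Y)$. Hence $\Psi$ commutes with products and direct limits. By (E3) it suffices to show that $\Psi$ takes only finitely many values on $\mathcal C$, up to isomorphism.

Clearly $\Psi$ vanishes on preprojective and on preinjective modules. A regular component has shape $\mathbb ZA_\infty$ [R1]. Fix a quasi-simple module $X$ in it. The component consists of modules $X[a,b]$, $a\le b$, with $X[a,a]=\tau^aX$ and compatible exact sequences
$$0\to X[c+1,b]\to X[a,b]\to X[a,c]\to0\qquad(a\le c<b).$$
By Kerner's lemma [Ke], which is insensitive to extension of the base field, there is $m\ge0$ with
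$$\operatorname{Hom}(\tau^iX,R')=0=\operatorname{Hom}(R,\tau^{-i}X)\quad\text{for } i>m.$$
So $\Psi X[a,b]=0$ if $a>m$ or $b<-m$. Otherwise put $a'=\max(a,-m)$ and $b'=\min(b,m)$. Then $tX[a,b]=tX[a',b]$, and $rX[a,b]$ is the preimage of $rX[a,b']$. Consequently
$$\Psi X[a,b]\cong T_b/(T_b\cap K_a),$$
where $T_b$ is the image of $tX[a',b]$ in $X[a',b']$, and $K_a=X[a',b']\cap rX[a,b']$.

There are finitely many pairs $(a',b')$. For each of them, the $T_b$ form a descending chain as $b$ increases, and the $K_a$ form an ascending chain as $a$ decreases. Both chains lie in a module of finite length, so they have finitely many distinct terms. ∎

Here is the proof of Theorem 1. A module in the Ziegler closure of $\mathcal C$ is a summand of an ultraproduct of finite direct sums of modules in $\mathcal C$. So Lemma 3 gives both assertions of (b).

For (a), embed the given subset in a non-zero regular submodule $X$. By Lemma 2, the indecomposable finite length submodules containing $X$ form a directed system with union $M$. None is preinjective. None is preprojective, since each contains $X$. By (b), they do not all belong to $\mathcal C$. ∎

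## 3. The endo-length vector is a root

**Lemma 4.** *For every generic module $M$ there is a $D$-representation, for some $D$, which as a $\Lambda$-module is a direct sum of copies of $M$.*

Proof. The function $\chi_M/\chi_M(\Lambda)$ is a Sylvester rank function with values in $\frac1m\mathbb Z$, where $m=\chi_M(\Lambda)$. By Schofield [S, Theorem 7.12], such a rank function on a $k$-algebra is induced by a homomorphism into a simple artinian $k$-algebra $\operatorname{End}_D(N)$. This means that $\dim_D\operatorname{Hom}(-,N)$ is proportional to $\chi_M$. Now use (1) and (E2). ∎

A module over the deformed preprojective algebra $\Pi^\lambda$ of [CH] is a representation $N$ together with maps $Y_\alpha:N_{t(\alpha)}\to N_{s(\alpha)}$, one for each arrow $\alpha$, such that for all $i$
$$\sum_{t(\alpha)=i}N_\alpha Y_\alpha-\sum_{s(\alpha)=i}Y_\alpha N_\alpha=\lambda_i\cdot1_{N_i}.\tag{2}$$

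**Lemma 5.** *Let $N$ be a moving $D$-representation. There is a division $k$-algebra $U\supseteq D$ with infinite centre $k'$ such that, for every $\lambda\in k'^{\,n}$, the equations (2) have a $U$-linear solution on $N\otimes_DU$.*

Proof. Let $\lambda\in k^n$. We first solve (2) on $N$ by $k$-linear maps. For a finite length submodule $X\subseteq N$, consider the $D$-linear map
$$\bigoplus_\alpha\operatorname{Hom}_k(X_{t(\alpha)},N_{s(\alpha)})\to\bigoplus_i\operatorname{Hom}_k(X_i,N_i),\qquad Y\mapsto\Big(\sum_{t(\alpha)=i}N_\alpha Y_\alpha-\sum_{s(\alpha)=i}Y_\alpha X_\alpha\Big)_i.$$
The $k$-linear forms on the target are $g\mapsto\sum\operatorname{tr}(f_ig_i)$, with $f_i\in\operatorname{Hom}_k(N_i,X_i)$. On the image of $Y$ such a form has the value
$$\sum_\alpha\operatorname{tr}\big((f_{t(\alpha)}N_\alpha-X_\alpha f_{s(\alpha)})Y_\alpha\big).$$
So it vanishes on the whole image precisely when $f:N\to X$ is a $\Lambda$-homomorphism. In that case $f|_X$ is nilpotent, for otherwise Fitting's lemma yields a non-zero finite length summand of $N$. Thus $\sum\lambda_i\operatorname{tr}(f_i|_{X_i})=0$, and (2) can be solved on $X$. The solution sets are cosets in finite-dimensional $D$-spaces, so (E4) gives a solution on $N$.

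Choose $D$-bases. The $N_\alpha$ become matrices over $D$, and the $Y_\alpha$ become matrices over $B=\operatorname{End}_k(D)$. Regard $B$ merely as a $D$-bimodule, by composing with left multiplications, and let $z\in B$ be the identity map. Then $z$ commutes with $D$, and (2) is a matrix identity over this bimodule with right side $\lambda_iz$.

The tensor ring $T_D(B)$ is a free ideal ring, and so has a division ring of fractions $U_0$ [Co]. Over $U_0$ the matrices $Y_\alpha z^{-1}$ satisfy (2). Note that $U_0$ does not depend on $\lambda$. Obtain $U$ from $U_0$ by adjoining a central indeterminate. For $\lambda\in k'^{\,n}$, take a linear combination of the solutions for the unit vectors. ∎

We recall the reflection functors of [CH, Theorem 5.1], whose construction works over any field. If $\lambda_i\ne0$, then (2) exhibits $N_i$ as a direct summand of $\bigoplus N_j$, the sum taken over the edges joining $i$ to a vertex $j$. Replacing $N_i$ by the complementary summand gives an equivalence from $\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules, where $\lambda'\cdot x=\lambda\cdot\sigma_ix$. Being a functor, it carries along an action of $U$. It acts as $\sigma_i$ on dimension vectors over $U$.

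**Lemma 6.** *If $M$ is generic, then $\mathbf{Dim}\,M$ is a positive imaginary root.*

Proof. Take $N$ as in Lemma 4 and $U$ as in Lemma 5. Starting from $\mathbf{Dim}\,M$, apply a reflection $\sigma_i$ which lowers the height, for as long as this is possible and the current vector is non-negative. The process stops, say after $w=\sigma_{i_r}\cdots\sigma_{i_1}$.

The real roots $\rho_s=\sigma_{i_1}\cdots\sigma_{i_{s-1}}e_{i_s}$ satisfy $\langle\rho_s,\rho_s\rangle=1$, so they are non-zero in $k'^{\,n}$. Choose $\lambda$ with all $\lambda\cdot\rho_s\ne0$, and make $N\otimes_DU$ a $\Pi^\lambda$-module. The $r$ reflection functors are defined. They produce a bimodule $N'$ whose dimension vector is a positive multiple of $x=w\,\mathbf{Dim}\,M$. Hence $x\ge0$, and since the process has stopped, $(x,e_i)\le0$ for all $i$.

If the support of $x$ were disconnected, $N'$ would be a direct sum of two bimodules with non-proportional dimension vectors. So would $N\otimes_DU$. But by (E1) and (1), every summand of this $U$-representation has as dimension vector a multiple of $\mathbf{Dim}\,M$. ∎

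**Lemma 7.** *Let $k$ be algebraically closed of characteristic zero. Two generic modules $M,M'$ whose endo-length vectors are multiples of one zero root are isomorphic.*

Proof. Run the preceding proof for both modules, with the same reflections and the same $\lambda\in k^n$, whose coordinates we choose linearly independent over $\mathbb Q$. The resulting bimodules are supported on the same Euclidean subquiver. They are modules over its deformed preprojective algebra $\Pi$, with a parameter orthogonal to no root. Such an algebra is a simple noetherian ring [CH].

Let $L$ be one of the two bimodules, and $T$ the sub-bimodule of elements killed by some regular element of $\Pi$. By the Ore condition, a single regular element kills a $U$-basis of $T$, hence all of $T$. As $\Pi$ is simple, $T=0$. So regular elements act bijectively on $L$, and $L$ is a module over the simple artinian quotient ring of $\Pi$.

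Thus both bimodules are direct sums of copies of one and the same $\Pi$-module. Reflect back and restrict to $\Lambda$. Then (E1) gives $M\cong M'$. ∎

## 4. Extensions of finite length modules

Let $\ell$ be a prime dividing $q-1$. Peng and Xiao [PX] (see also [H]) attach a Lie algebra over $\mathbb Z/(q-1)$ to the root category of $\mathbb F_q\Delta$. Its reduction $\mathfrak g$ modulo $\ell$ is $\mathbb Z^n$-graded, with $\dim\mathfrak g_0\le n$. The other components have a basis of elements $u_X,u_X^*$ of degrees $\pm\mathbf{dim}\,X$, where $X$ runs through the indecomposable representations over $\mathbb F_q$. The defining formulas give:

- **(L1)** $[u_X,u_Y]$ is a linear combination of elements $u_L$, with $L$ an indecomposable middle term of an extension between $X$ and $Y$, in either order. The same holds for the starred elements.
- **(L2)** $[u_X^*,u_Y]=0$ if $\mathbf{dim}\,X=\mathbf{dim}\,Y$ and $X\not\cong Y$.
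- **(L3)** If $X$ is absolutely indecomposable, $[u_X^*,u_X]$ acts on $\mathfrak g_z$ as the scalar $(\mathbf{dim}\,X,z)$.

If $z$ is not an imaginary root, then $\dim\mathfrak g_z\le n$. Indeed, an indecomposable of dimension vector $\pm z$ splits over $\overline{\mathbb F}_q$ into pairwise non-isomorphic conjugate indecomposables. Their common dimension vector must be a real root. So there is only one of them, and it is unique.

The next lemma is reminiscent of Marquis' theorem [M] that brackets of imaginary root vectors in a Kac–Moody algebra rarely vanish.

**Lemma 8.** *Let $x,y$ be positive imaginary roots with $(x,y)<0$, and let $s\ge0$. There is a number $m$ with the following property. Over an algebraically closed field, take*

- *indecomposables $X_1,\dots,X_s$;*
- *pairwise non-isomorphic indecomposables $A_1,\dots,A_m$ of dimension vector $x$;*
- *pairwise non-isomorphic indecomposables $B_1,\dots,B_m$ of dimension vector $y$.*

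*Then there is a non-split extension between some $A_i$ and some $B_j$, in one of the two orders, whose middle term has no summand isomorphic to any $X_l$.*

Proof. Put $z_1=x$. Put $z_{t+1}=z_t-y$ if $z_t$ is a positive imaginary root, and $z_{t+1}=z_t+x$ if it is a negative one. Let $a,b$ be the heights of $x,y$. The height of $z_t$ lies in $(-b,a]$ and is congruent to $ta$ modulo $a+b$. No root has height zero. So the sequence stops at some $z_r$, $r\ge2$, which is not an imaginary root.

For $t<r$ the number $c_t=(z_{t+1}-z_t,z_t)$ is non-zero. For $t=1$ this is the hypothesis. For $t>1$ we have $z_t=ix-jy$ with $i,j\ge1$. Apply Lemma 1 to $z_t+jy=ix$ or to $-z_t+ix=jy$, according to the sign of $z_t$. Its exceptional case would force $(x,y)=0$.

Fix two odd primes dividing none of the $c_t$. We may assume $\mathbf{dim}\,X_l\le x+y$, so for given $m$ the assertion is a first-order statement about the field. It therefore suffices to prove it for all fields $\overline{\mathbb F}_p$, with $m$ independent of $p$. Let $\ell\ne p$ be one of the two primes. Choose a power $q\equiv1\pmod\ell$ of $p$ such that all the given representations are defined over $\mathbb F_q$.

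Suppose the assertion fails. An indecomposable middle term $L$ in (L1), for a pair $A_i,B_j$, then has some $X_l$ as a summand over $\overline{\mathbb F}_q$. Hence $L\cong X_l$. So the pair
$$\big([u_{A_i},u_{B_j}],\,[u^*_{A_i},u^*_{B_j}]\big)$$
takes at most $\ell^{2s}$ values. Take $m$ large enough for the bipartite Ramsey theorem to provide $2(n+1)r$ of the $A_i$ and as many of the $B_j$ on which this pair is constant.

Arrange each of the two families in disjoint pairs, and form the elements
$$v=u_A-u_{A'},\quad v^*=u^*_A-u^*_{A'}\qquad\text{or}\qquad v=u^*_B-u^*_{B'},\quad v^*=u_B-u_{B'}.$$
For distinct $v,v'$ we have $[v^*,v']=0$. This follows from (L2) if they come from the same family, and from the constancy otherwise. By (L2) and (L3), $[v^*,v]$ acts on $\mathfrak g_z$ as $2(\deg v,z)$.

Choose distinct $v_1,\dots,v_r$ with $\deg v_1=x$ and $\deg v_{t+1}=z_{t+1}-z_t$, and put
$$g=[v_r,[\dots,[v_2,v_1]\dots]]\in\mathfrak g_{z_r}.$$
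The operator $\operatorname{ad}v_2^*\cdots\operatorname{ad}v_r^*$ sends $g$ to $2^{r-1}c_1\cdots c_{r-1}v_1\ne0$. It kills any such bracket formed from a disjoint set of elements $v$. We can form $n+1$ brackets from pairwise disjoint sets, and these are linearly independent. This contradicts $\dim\mathfrak g_{z_r}\le n$. ∎

## 5. One-parameter families

In this section $k$ is algebraically closed. A *function field* is a finitely generated extension of $k$ of transcendence degree one. For function fields $K,K'$, the ring $K'\otimes_kK$ is a localization of the coordinate ring of a smooth curve over $K'$. It is a Dedekind domain and not a field, and its residue fields are finite over both $K$ and $K'$. The link between families and generic modules goes back to [C1].

**Lemma 9.** *(a) A representation $N$ over a field $L\supseteq k$ is moving if and only if $N\otimes_L\bar L$ has no summand $X\otimes_k\bar L$ with $X\neq0$ of finite length.*

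*(b) Consider a family of representations over an irreducible variety $B$ whose member over $k(B)$ is moving, and finitely many non-constant maps from $B$ to curves. Then $B$ has a point with values in a function field at which the family is moving and these maps are non-constant.*

Proof. (a) By (E1) we may assume $L=\bar L$. One implication is clear. Conversely, let $X\to N\to X$ be $\Lambda$-homomorphisms with composite $1$, where $X$ is indecomposable of finite length. They induce $L$-linear maps
$$X\otimes_kL\to N\to\operatorname{Hom}_k(L,X)=X\otimes_kL^*.$$
The target is a direct sum of copies of $X\otimes_kL$. The composite is an element of $\operatorname{End}X\otimes_kL^*$ with value $1_X$ at $1\in L$. So one of its components lies outside $(\operatorname{rad}\operatorname{End}X)\otimes_kL$ and is invertible.

(b) Pass to a finite cover of an open subset of $B$, such that the family is a direct sum of families $N_l$ of indecomposables. The set $Z_l$ of pairs $(b,b')$ with $N_l(b)\cong N_l(b')$ is constructible. By (a) it is not dense. Choose $(b,b')$ outside all closures $\bar Z_l$, with $b,b'$ separated by each of the given maps. Let $\Gamma$ be an irreducible curve through $b$ and $b'$. Since $\Gamma\times\Gamma\not\subseteq\bar Z_l$, no $N_l$ is generically constant on $\Gamma$. By (a), the generic point of $\Gamma$ is as required. ∎

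Call a generic module $M$ a *curve module* if $\operatorname{End}M=F\oplus\operatorname{rad}$ for a function field $F\subseteq\operatorname{End}M$. We fix such an $F$. Then $M$ is an absolutely indecomposable $F$-representation of dimension vector $\mathbf{Dim}\,M$.

**Lemma 10.** *Let $N$ be a moving representation over a function field $K$. Its list consists of curve modules, and each $V_j$ is finite-dimensional over $D_j$.*

Proof. The division ring $D_j$ acts on the finite-dimensional $K$-space $V_j$, so it satisfies a polynomial identity. By Kaplansky's theorem it is finite over its centre $F$. A simple $K\otimes_kF$-submodule of $V_j$ yields an embedding of $F$ into a finite extension of $K$. So $F$ is finitely generated of transcendence degree at most one, and $D_j=F$ by Tsen's theorem.

We have $F\neq k$, since $M_j$ has infinite length. Thus $F$ is a function field, and the finite length $K\otimes_kF$-module $V_j$ is finite-dimensional over $F$. Finally, $F\otimes_kF$ is a Dedekind domain, so the second Hochschild cohomology of $F$ vanishes. Hence $F$ lifts through the nilpotent radical of $\operatorname{End}M_j$. ∎

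Let $N,N'$ be representations over function fields $K,K'$, and put $R=K'\otimes_kK$. The $R$-module
$$H(N,N')=\operatorname{Hom}_{K'}(N',K')\otimes_\Lambda N$$
is finitely generated, and its $K'$-dual is $\operatorname{Hom}(N,N')$. Let $h(N,N')$ be its rank. This is the dimension of the space of homomorphisms after extending the scalars of both representations to the field of fractions of $R$. By right exactness of the tensor product, $h$ is subadditive on exact sequences in each variable.

The module $H(N,N')$ is the direct sum of a projective and a torsion module. Dually, $\operatorname{Hom}(N,N')$ is the direct sum of its divisible part, which is an injective $R$-module, and a module of finite length.

If $K=K'$, let $I$ be the kernel of the multiplication $R\to K$. The $K$-linear homomorphisms are those killed by $I$. An element is *$I$-primary* if a power of $I$ kills it. We say that $N,N'$ are *in general position* if the spaces of $K$-linear homomorphisms $N\to N'$ and $N'\to N$ have dimensions $h(N,N')$ and $h(N',N)$. Equivalently, the two finite length modules just described have no non-zero $I$-primary element.

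**Lemma 11.** *For moving $N,N'$ we have $h(N,N')=\sum h(M,M')$, where $M$ runs through the list of $N$ and $M'$ through that of $N'$.*

Proof. Spread $N'$ out to a family of finite length modules $N'_c$ over a curve. For almost all $c$ we have $h(N,N')=\dim_K\big((N'_c)^*\otimes_\Lambda N\big)$, and likewise with each $M$ in place of $N$. Now (1) gives additivity in the first variable. For the second variable use $h(N,N')=\dim_{K'}\operatorname{Hom}(N_c,N')$ in the same way. ∎

**Lemma 12.** *Let $M_1,M_2$ be curve modules, with fields $F_1,F_2$, such that $(\mathbf{Dim}\,M_1,\mathbf{Dim}\,M_2)<0$. After possibly interchanging them, there are a function field $K$, embeddings $F_i\to K$, and a non-split exact sequence of $K$-representations*
$$0\to N_2\to N\to N_1\to0,\qquad N_i=M_i\otimes_{F_i}K,$$
*with $N$ moving and $N_1,N_2$ in general position.*

Proof. Let $L_0$ be the field of fractions of $F_1\otimes_kF_2$. The non-zero extension classes between the two $L_0$-representations $M_i\otimes_{F_i}L_0$, in either order, form a scheme of finite type over $L_0$. We claim that at one of its points the middle term is moving.

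Otherwise, by Lemma 9(a), the scheme is covered by the constructible sets on which the middle term has a given indecomposable $\Lambda$-module $X$, with scalars extended, as a summand. Finitely many of these sets cover it, say those for $X_1,\dots,X_s$. Lemma 8 applies to the two endo-length vectors, by Lemma 6, and gives a number $m$. Take an algebraically closed field containing $F_1^{\otimes m}\otimes_kF_2^{\otimes m}$. The $m$ embeddings of $F_1$ turn $M_1$ into indecomposables $A_1,\dots,A_m$. They are pairwise non-isomorphic, by the non-density noted in the proof of Lemma 9(b). Similarly $M_2$ gives $B_1,\dots,B_m$. Every non-split extension between an $A_i$ and a $B_j$ has some $X_l$ as a summand, contrary to Lemma 8.

The point just found has residue field $k(B)\supseteq L_0$ for an irreducible variety $B$. Shrink $B$ so that it maps to curves with function fields $F_1$ and $F_2$, the extension is defined and non-split everywhere, and the spaces of homomorphisms between its end terms have constant dimension. These dimensions are $h(M_1,M_2)$ and $h(M_2,M_1)$. Now apply Lemma 9(b). ∎

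**Lemma 13.** *In the situation of Lemma 12, assume $h(N,N)=\sum_{i,j}h(N_i,N_j)$. Then the list of $N$ has just one member.*

Proof. Put $E=\operatorname{End}N$, $\bar E=E/\operatorname{rad}E$ and $V=\bigoplus V_j$. We have to show that $\dim_KV=1$. Let $\mathcal T\subseteq E$ be the subring of endomorphisms preserving $N_2$. It contains $K$, and it is the kernel of the $R$-linear map $\pi:E\to\operatorname{Hom}(N_2,N_1)$.

*Step 1. Every $I$-primary element of $\bar E$ comes from $\mathcal T$.*

The module $H(N,N)$ has a filtration whose factors are quotients of the four modules $H(N_i,N_j)$. Its lowest term is the image of $H(N_2,N_1)$. By the assumption on ranks, the map $H(N_2,N_1)\to H(N,N)$ has torsion kernel. Its dual is $\pi$. Hence $\pi$ maps the divisible part of $E$ onto the divisible part of $\operatorname{Hom}(N_2,N_1)$.

By Lemma 10, $\bar E$ has finite length over $R$. So the divisible part of $E$ lies in $\operatorname{rad}E$, and a finite length complement maps onto $\bar E$. An $I$-primary element of $\bar E$ therefore lifts to an $I$-primary element $a\in E$. By general position, $\pi(a)$ lies in the divisible part. Subtracting from $a$ a suitable element of the divisible part of $E$, we obtain a lift in $\mathcal T$.

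*Step 2. The composition factors of the $\mathcal T$-module $V$ are all isomorphic, and one-dimensional over $K$.*

The list of $N_i$ consists of $M_i$ alone. So $N_i$ has a single type of composition factor $S_i$ over $\operatorname{End}N_i$, and $\dim_KS_i=1$. Thus $S_1,S_2$ are simple $\mathcal T$-modules. They account for all composition factors of $N$, hence of $V$. By Lemma 10 each is finite-dimensional over its endomorphism ring.

Suppose $S_1\not\cong S_2$. By the density theorem, some $a\in\mathcal T$ acts as $1$ on $S_1$ and as $0$ on $S_2$. It is invertible on $N_1$ and nilpotent on $N_2$. A power of $a$ then shows that $N\to N_1$ has a $\Lambda$-linear section $f$.

The map $\kappa\mapsto\kappa f-f\kappa$ is a derivation $K\to\operatorname{Hom}(N_1,N_2)$. By general position, the target is the sum of an injective $R$-module and a finite length module without $I$-primary part. So $\operatorname{Ext}^1_R(K,\operatorname{Hom}(N_1,N_2))=0$, and the derivation is inner. Hence there is a $K$-linear section, a contradiction.

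*Step 3. Conclusion.*

An idempotent of $\bar E$ which commutes with $K$ comes from $\mathcal T$, by Step 1. By Step 2 it acts as $0$ on all composition factors of $V$, or as $1$ on all of them. So it is trivial. Consequently there is only one index $j$, and with $F=D_j$ the $K\otimes_kF$-module $V$ is indecomposable. Write $V\cong(K\otimes_kF)/P^d$, with $P$ a maximal ideal.

Let $S\subseteq V$ be a simple $\mathcal T$-submodule; it is one-dimensional over $K$. The field $F$ is the centre of $\bar E=\operatorname{End}_F(V)$, so it comes from $\mathcal T$. Hence $S$ is the socle of the $K\otimes_kF$-module $V$.

There is a $K\otimes_kF$-isomorphism $S\to V/PV$. The map $\operatorname{End}_F(V)\to\operatorname{Hom}_F(S,V/PV)$ is a surjection of finite length $R$-modules, so this isomorphism lifts to an $I$-primary element of $\bar E$. By Step 1 that element preserves $S$. Thus $S\not\subseteq PV$, which means that $V=S$. ∎

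## 6. Proof of Theorem 2

Part (a) is Lemma 6.

For (b), let $x$ be an admissible root. There are infinitely many indecomposables of dimension vector $x$. By noetherian induction, some irreducible family of them is not generically constant. Lemma 9 gives a moving representation of dimension vector $x$ over a function field. By Lemma 10, there are curve modules $M_1,\dots,M_r$, repetitions allowed, with
$$\sum_i\mathbf{Dim}\,M_i=x.$$
Among all such families choose one for which $\sum_{i,j}h(M_i,M_j)$ is minimal and, subject to this, $r$ is minimal. We claim that $r=1$.

Suppose $r\ge2$. Since $x$ is admissible, Lemmas 6 and 1 give $(\mathbf{Dim}\,M_1,\,x-\mathbf{Dim}\,M_1)<0$. After renumbering, $(\mathbf{Dim}\,M_1,\mathbf{Dim}\,M_2)<0$. Take $N$ as in Lemma 12, and replace $M_1,M_2$ by the list of $N$. The new family consists of curve modules, and its endo-length vectors again add up to $x$.

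By Lemma 11 and subadditivity,
$$h(N,N)\le\sum_{i,j\le2}h(M_i,M_j),\qquad h(N,M_l)\le h(M_1,M_l)+h(M_2,M_l),$$
and similarly for $h(M_l,N)$. By Lemma 11 and the minimality of our sum, these are equalities for $l\ge3$, and so is the first inequality. Lemma 13 now shows that the new family has $r-1$ members, a contradiction. Hence $M_1$ is a generic module with endo-length vector $x$.

For (c), suppose that $\mathbf{Dim}\,M$ is a multiple of an indivisible zero root $z$. By (b) there is a generic module $M'$ with $\mathbf{Dim}\,M'=z$. Lemma 7 gives $M\cong M'$. ∎

## 7. Remarks

**(1) What remains open.** The conjecture in [R2] is formulated over an arbitrary field, and we have not proved it in that generality. Over every field, the endo-length vectors are imaginary roots. Over an algebraically closed field of positive characteristic, the only undecided vectors are the proper multiples of zero roots. There the algebra $\Pi$ in Lemma 7 is no longer simple. Over other fields we have not settled existence either.

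**(2) The modules constructed.** The proof of Theorem 2(b) gives more than existence. Every admissible root, whether or not it is a Schur root, is realized by a curve module, and thus by the generic point of a one-parameter family of indecomposables with that same dimension vector.
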